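\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Leb}{\mathcal{L}^{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}
\title[Characterization of UDS in Laakso Space]{A Characterization of Universal Differentiability Sets in Laakso Space}
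\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the universal differentiability sets in Laakso space. A set fails to be one exactly when it is covered by a $\sigma$-porous set and a purely unrectifiable Borel set. A Borel set is one exactly when it has positive measure for some doubling measure supporting a Poincar\'e inequality. It follows that the Hausdorff dimension of a universal differentiability set can be any number greater than one, up to the dimension of the space, but cannot equal one. We also determine all measures on Laakso space for which Rademacher's theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz function on $\R^n$ has a point of differentiability in every set of positive Lebesgue measure. A set which contains a point of differentiability of every real-valued Lipschitz function is called a universal differentiability set (UDS). On the line these are exactly the sets of positive outer measure \cite{Zah46}. For $n\geq 2$ they can be far smaller. Preiss \cite{Pre90} found one of measure zero, Dor\'e and Maleva \cite{DM12} a compact one of Hausdorff dimension one, and Dymond and Maleva \cite{DM16} one of Minkowski dimension one. Hausdorff dimension one is also attained in every step two Carnot group \cite{LPS19}. To our knowledge, no geometric characterization of UDS is available in $\R^n$ for $n\geq 2$. The analogous problem for measures has been solved: Rademacher's theorem holds for a measure on $\R^n$ only if the measure is absolutely continuous \cite{DR16}.

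We study these questions in Laakso space $F$ (Definition \ref{def:laakso}). This is a quotient of the product of an interval and a Cantor set, which is Ahlfors regular of dimension $Q=1+\log 2/\log 3$ and supports a Poincar\'e inequality \cite{Laa00}. Differentiability is understood with respect to the height function. Capolli, Pinamonti and Speight \cite{CPS22} showed that the usual route to small UDS, through maximal directional derivatives, breaks down in $F$. Eriksson-Bique, Pinamonti and Speight \cite{EPS24} then took a different route, inspired by Schioppa \cite{Sch15}. They constructed mutually singular doubling measures $\mu_w$, $0<w<1$, each of which satisfies Rademacher's theorem and a $(1,1)$-Poincar\'e inequality. They deduced that $F$ contains a UDS of $\mathcal H^Q$ measure zero. This leaves open how small a UDS in $F$ can be, which sets are UDS, and which measures satisfy Rademacher's theorem. We answer all three questions.

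By a \emph{PI measure} we mean a doubling Borel probability measure on $F$ which supports a $(1,p)$-Poincar\'e inequality for some $p<\infty$ (see Section \ref{sec:pi}). Our first main result gives a geometric description of UDS. It also shows that every Borel UDS arises from a change of measure, as the examples in \cite{EPS24} do.

\begin{theorem}\label{thm:sets}
The following are equivalent for an arbitrary set $E\subset F$.
\begin{enumerate}
\item There is a Lipschitz function $f\colon F\to\R$ which is differentiable at no point of $E$.
\item $E$ is contained in the union of a $\sigma$-porous set and a purely unrectifiable Borel set.
\end{enumerate}
If $E$ is Borel, or more generally analytic, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\mu(E)=0$ for every PI measure $\mu$ on $F$.
\end{enumerate}
\end{theorem}

Our second main result gives the exact range of dimensions. In contrast with Euclidean spaces and step two Carnot groups, the value one is not attained.

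\begin{theorem}\label{thm:dim}
Every UDS in $F$ has Hausdorff dimension strictly greater than one. For every $s\in(1,Q]$ there is a compact UDS in $F$ whose Hausdorff and Minkowski dimensions equal $s$.
\end{theorem}

The second assertion follows quickly from \cite{EPS24}; the substance of the theorem is the first. Our third main result concerns measures.

\begin{theorem}\label{thm:measures}
The following are equivalent for a finite Borel measure $\sigma$ on $F$.
\begin{enumerate}
\item Every Lipschitz function $f\colon F\to\R$ is differentiable $\sigma$-almost everywhere.
\item Porous sets and purely unrectifiable Borel sets are $\sigma$-null.
\item There are PI measures $\mu_1,\mu_2,\ldots$ on $F$ with $\sigma\ll\sum_j2^{-j}\mu_j$.
\end{enumerate}
\end{theorem}

We also obtain the following structural properties. The first two fail in $\R^2$; see \cite[Section 2]{Dym17}.

\begin{corollary}\label{cor:structure}
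\begin{enumerate}
\item If a countable union of subsets of $F$ is a UDS, then one of the subsets is a UDS.
\item Let $E\subset F$ be a UDS. Any countable family of Lipschitz maps from $F$ to Banach spaces with the Radon--Nikodym property has a common point of differentiability in $E$.
\item Every analytic UDS in $F$ contains a compact UDS.
\end{enumerate}
\end{corollary}

Several earlier results on measures are close to Theorem \ref{thm:measures}. Porous sets are null in any Lipschitz differentiability space \cite{BS13}, and Bate \cite{Bat15} characterized such spaces through decompositions of the measure into curves. The equivalence of (1) and (2) in Theorem \ref{thm:measures} should be viewed as an explicit instance of that theory. Bate and Li \cite{BL18} and Eriksson-Bique \cite{EB19} showed that differentiability of maps into all spaces with the Radon--Nikodym property forces a space to be covered, up to a null set, by pieces of PI spaces. Real-valued functions do not suffice for this in general; see \cite{BW25} for examples built from Laakso spaces. In Theorem \ref{thm:measures} they do suffice, and the PI spaces are $F$ itself with new measures. All of these earlier results start from a given measure. The main difficulty in Theorem \ref{thm:sets} is that we start from a set, and must produce either a measure or a function which is non-differentiable at \emph{every} point of the set.

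The measures we use, called balanced, are unit flows on the graphs approximating $F$ in which adjacent edges carry comparable mass. They relax the measures on inverse limits of Cheeger and Kleiner \cite{CK15} so as to form compact convex families. If an analytic set is null for all of them, an adaptation of Choquet's capacitability argument \cite[Section 30]{Kec95} shows that it is null uniformly over each family. Linear programming duality then gives a system of weights which is small along every monotone curve but large near the set. Finally, we convert the weights into small holes placed beside the wormholes, where each hole is close to four different branches of the space. This last step is the one that separates $F$ from Euclidean space. In constructing non-differentiable functions we use the notion of width from \cite{ACP10} (see also \cite{MP19}), together with a known device for $\sigma$-porous sets due to Kirchheim, Preiss and Ti\v{s}er (see \cite[Chapter 3]{LPT12}). The exponent $p$ which we obtain in Theorem \ref{thm:sets} depends on the set. We do not decide whether $p=1$ always suffices.

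The paper is organized as follows. Section \ref{sec:prelim} fixes notation and records the geometry we need. Section \ref{sec:measures} introduces balanced measures. In Section \ref{sec:rad} we reduce the main results to four propositions and prove two of them. The other two are proved in Sections \ref{sec:null} and \ref{sec:pi}.

\section{Preliminaries}\label{sec:prelim}

Let $I=[0,1]$. We identify the middle third Cantor set $K$ with $\{0,1\}^{\N}$, and call the entries $z_m$ of $z\in K$ its digits. For a finite binary string $a$, let $K_a$ be the set of $z$ beginning with $a$. For $m\geq1$, the wormhole heights of order $m$ are the elements of
\[J_m=\{k3^{-m}:0<k<3^m,\ 3\nmid k\}.\]

\begin{definition}\label{def:laakso}
Laakso space $F$ is obtained from $I\times K$ by identifying $(t,z)$ with $(t,z')$ whenever $t\in J_m$ and $z,z'$ differ only in the $m$th digit. The quotient map is written $q(t,z)=[t,z]$, and the height function is $h[t,z]=t$. We equip $F$ with the path metric $d$ of \cite{Laa00}.
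\end{definition}

All we use about $d$ is the following formula \cite[Propositions 1.1 and 1.2]{Laa00}; see also \cite[Section 2]{CPS22}. If $J\subset I$ is a shortest closed interval which contains $s$ and $t$ and meets $J_m$ for every $m$ with $z_m\neq z'_m$, then
\begin{equation}\label{eq:dist}
d([s,z],[t,z'])=2|J|-|s-t|.
\end{equation}
In particular $q$ is continuous, $F$ is compact, and $h$ is $1$-Lipschitz. Moreover, the $m$th digit is well defined and locally constant on $F\setminus h^{-1}(J_m)$.

\begin{definition}
A map $f$ from $F$ to a Banach space $Y$ is differentiable at $x$ if there is $b\in Y$ such that
\[\|f(y)-f(x)-(h(y)-h(x))b\|=o(d(x,y))\qquad\text{as }y\to x.\]
\end{definition}

Recall that $Y$ has the Radon--Nikodym property (RNP) if every Lipschitz map $I\to Y$ is differentiable almost everywhere.

\subsection{Monotone Curves}

A \emph{monotone curve} is a continuous map $\gamma\colon I\to F$ with $h(\gamma(t))=t$ for all $t$. Along such a curve the $m$th digit is constant over each component of $I\setminus J_m$. Conversely, by \eqref{eq:dist}, any choice of these constants defines a monotone curve, and it is an isometric embedding. The set $\Gamma$ of monotone curves is therefore compact in the uniform metric. It contains the vertical lines $t\mapsto[t,z]$.

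Let $s\leq t$ and let $J=[\alpha,\beta]$ be as in \eqref{eq:dist}. We can go vertically from $[s,z]$ to $[\alpha,z]$, along a monotone curve to $[\beta,z']$, and vertically to $[t,z']$. So any two points are joined by a geodesic made of at most three arcs of monotone curves. If $z,z'$ differ in finitely many digits, this geodesic can be chosen to consist of finitely many vertical segments. Such pairs are dense, so a continuous function which is $L$-Lipschitz on every vertical line is $L$-Lipschitz on $F$.

If a curve from $x$ to $y$ has range of heights $[\alpha,\beta]$, then this interval meets $J_m$ for each digit that has to change. Hence
\begin{equation}\label{eq:range}
d(x,y)\leq 2(\beta-\alpha)-|h(x)-h(y)|.
\end{equation}

\begin{lemma}\label{lem:once}
Let $c\colon[0,\ell]\to F$ be a curve. Let $T$ be the set of heights strictly between $h(c(0))$ and $h(c(\ell))$ which $c$ attains exactly once. Some monotone curve contains every point of $c$ whose height is in $T$.
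\end{lemma}

\begin{proof}
Let $t<t'$ belong to $T$. Between its visits to these heights, $c$ has heights in $[t,t']$. If $t,t'$ lie in the same component of $I\setminus J_m$, the two points therefore have the same $m$th digit. Assign that digit to the component, and assign $0$ to components which miss $T$. This defines the required curve.
\end{proof}

A set $U\subset F$ is \emph{purely unrectifiable} if it meets every rectifiable curve in a set of $\mathcal H^1$ measure zero.

\begin{lemma}\label{lem:pu}
For a Borel set $U\subset F$ the following are equivalent:
\begin{enumerate}
\item $U$ is purely unrectifiable;
\item $\Leb(\gamma^{-1}(U))=0$ for every $\gamma\in\Gamma$;
\item $\Leb(c^{-1}(U))=0$ for every curve $c$ parameterized by arc length.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (3) implies (1) and (1) implies (2). Assume (2) and let $\varphi=h\circ c$. By \eqref{eq:range}, the metric speed of $c$ vanishes wherever $\varphi'=0$. Hence $\varphi'(s)$ exists and is non-zero for almost every $s$. For such $s$ there is a rational interval $[s_1,s_2]\ni s$ on which the value $\varphi(s)$ is attained only once, and lies strictly between $\varphi(s_1)$ and $\varphi(s_2)$. By Lemma \ref{lem:once}, countably many monotone curves contain $c(s)$ for almost every $s$. So $\varphi$ maps almost all of $c^{-1}(U)$ into a null set. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set, which gives (3).
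\end{proof}

\subsection{Cells}

A \emph{cell} of level $n\geq0$ is a set
\[R=q(I_R\times K_a),\qquad I_R=[k3^{-n},(k+1)3^{-n}]\subset I,\]
where $a$ has length $n$. We write $|R|=3^{-n}$. The points of $R$ with height in the interior of $I_R$ form an open set $R^\circ$. Each cell contains six cells of the next level, its \emph{children}: two lower, two middle and two upper. Two cells are either nested, or each misses the open set associated with the other. A family with no two members nested is called \emph{non-overlapping}.

A point is \emph{ordinary} if its height is not a triadic rational. An ordinary point $x$ lies in exactly one cell $R_n(x)$ of each level $n$.

The \emph{ends} of $R$ are the two sets $q(\{t\}\times K_a)$ with $t\in\partial I_R$. An end $v$ of a cell of level $n$ is a \emph{vertex} of level $n$, and the cells having $v$ as an end are said to be \emph{at} $v$. Their union is the \emph{star} $\St(v)$. If $v$ has height $0$ or $1$ there is one cell at $v$. Otherwise its height has some order $m\leq n$, and there are four cells at $v$. Two lie below and two lie above, and their strings agree except in the $m$th digit.

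Two cells of the same level are \emph{adjacent} if they have a common end. We write $\mathcal N(R)$ for the family of cells adjacent to $R$, including $R$ itself; it has at most seven members. We will use the following facts.

\begin{enumerate}[(C1)]
\item We have $\diam R\leq2|R|$, and points in opposite ends of $R$ are at distance $|R|$. If $y\in R$ has height at the midpoint of $I_R$, then $B(y,|R|/2)\subset R^\circ$.
\item If $x\in R$, then $B(x,|R|)\subset\bigcup\mathcal N(R)\subset\overline B(x,4|R|)$.
\item Any two children of a cell are connected by at most two adjacency steps through its children. Children of adjacent cells are connected by at most five steps.
\item Say that $\gamma\in\Gamma$ \emph{crosses} $R$ if $\gamma(I_R)\subset R$; this holds as soon as $\gamma$ meets $R^\circ$. The level $n$ cells crossed by $\gamma$ form a path from height $0$ to height $1$ in which consecutive cells share a vertex. Every such path arises from some $\gamma$.
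\item The map $\Phi_R\colon F\to R$ which rescales $I$ increasingly onto $I_R$ and prefixes $a$ to the digits is a homeomorphism. It carries the cells of $F$ to the cells contained in $R$.
\end{enumerate}

These follow from the definitions and \eqref{eq:dist}. For (C2), note that an interval shorter than $3^{-n}$ contains at most one multiple of $3^{-n}$. For (C3), note that each middle child is adjacent to all six children, and that two adjacent cells have a pair of adjacent children.

\subsection{Negligible Sets}

A set $A$ is \emph{porous at} $x\in A$ if there are $\rho>0$ and points $y_j\to x$, $y_j\neq x$, with $B(y_j,\rho d(x,y_j))\cap A=\varnothing$. It is \emph{porous} if this holds at each of its points, and \emph{$\sigma$-porous} if it is a countable union of porous sets. The points at which a given set is porous form a porous set. Porous sets are null for every doubling measure, by the Lebesgue density theorem applied to their closures.

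A family of cells \emph{approaches} $x$ if, for some $C$, it contains arbitrarily small cells $R$ with $\dist(x,R)\leq C|R|$.

\begin{lemma}\label{lem:porous}
\begin{enumerate}
\item If the family of cells $R$ with $R^\circ\cap A=\varnothing$ approaches $x\in A$, then $A$ is porous at $x$.
\item If $P$ is porous, the maximal cells disjoint from $P$ form a non-overlapping family which approaches every point of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (C1). For (2), let $x\in P$. The ball $B(y_j,\rho d(x,y_j))$ contains a cell through $y_j$ of size comparable to $d(x,y_j)$. This lies in a maximal cell $R_j$ disjoint from $P$, so $\dist(x,R_j)\leq d(x,y_j)\leq C|R_j|$. Each $R_j$ is compact and misses $x$. Hence infinitely many $R_j$ are distinct, and they include arbitrarily small cells.
\end{proof}

\begin{definition}
The \emph{width} of a family $\G$ of cells is
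\[\sup_{\gamma\in\Gamma}\Leb\Big(\gamma^{-1}\Big(\bigcup\G\Big)\Big).\]
A set of ordinary points is \emph{thin} if it can be covered by families of cells of arbitrarily small width. A set is \emph{negligible} if it is contained in the union of a $\sigma$-porous set and a thin set.
\end{definition}

Width is countably subadditive, so countable unions of negligible sets are negligible. Each level set of $h$ is porous, so the non-ordinary points form a $\sigma$-porous set.

\section{Balanced Measures on $F$}\label{sec:measures}

\subsection{Flows}

\begin{definition}\label{def:flow}
A \emph{flow} is a non-negative function $m$ on cells with $m(F)=1$ and the following properties.
\begin{enumerate}[(F1)]
\item For every cell $R$, the values on its two lower children add up to $m(R)$. The same holds for the middle children and for the upper children.
\item At every vertex $v$ with height in $(0,1)$, the values on the two cells below $v$ have the same sum $m(v)$ as the values on the two cells above $v$.
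\end{enumerate}
At a vertex $v$ of height $0$ or $1$, let $m(v)$ be the value on the cell at $v$. For $0<w\leq1/2$, a flow is \emph{$w$-balanced} if $m(R)\geq w\,m(v)$ whenever $R$ is at $v$. It is \emph{balanced} if it is $w$-balanced for some $w$.
\end{definition}

The space $(\{0,1,2\}\times\{0,1\})^{\N}$ maps continuously onto $F$ by ternary expansion of the height. The map sends cylinders to cells and is bijective over the ordinary points. So by (F1), a flow determines a unique Borel probability measure $\mu$ with
\[h_*\mu=\Leb,\qquad\mu(R)=m(R)|R|.\]
We identify the flow with this measure and write $m=m_\mu$. The set of $w$-balanced measures is denoted $\M_w$; it increases as $w$ decreases.

For example, $\gamma_*\Leb$ is a flow for each $\gamma\in\Gamma$. If $\nu_w$ is the Bernoulli measure on $K$ with weights $w,1-w$, then the measure $\mu_w=q_*(\Leb\times\nu_w)$ of \cite{EPS24} is $\min(w,1-w)$-balanced.

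Each child of $R$ is at a vertex $v$ in $R^\circ$ with $m(v)=m(R)$. Hence a $w$-balanced flow satisfies
\begin{equation}\label{eq:compare}
\begin{aligned}
w\,m(R)\leq m(S)&\leq(1-w)m(R)&&\text{if $S$ is a child of $R$},\\
w\,m(R)\leq m(S)&&&\text{if $S$ is adjacent to $R$}.
\end{aligned}
\end{equation}

\begin{remark}\label{rem:extend}
Suppose $m$ satisfies the conditions for a $w$-balanced flow up to level $n$. Extend it to level $n+1$ so that (F1) holds and each child receives at least $w$ times the value of its parent. Then the remaining conditions hold at all vertices of level $n+1$ with height in $J_{n+1}$. Every other vertex of level $n+1$ lies in a vertex $v$ of level $n$. The conditions hold there too, provided each level $n+1$ cell meeting $v$ receives half the value of its parent.
\end{remark}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\M_w$ is convex and weak$^*$ compact.
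\item Every $\mu\in\M_w$ is doubling and satisfies $\mu(B(x,r))\leq Cr^{1+\alpha}$, where $\alpha=-\log(1-w)/\log3>0$.
\item For every flow $\mu$ there is a Borel probability measure $\mathbb P$ on $\Gamma$ with
\[\mathbb P(\gamma\text{ crosses }R)=m_\mu(R)\qquad\text{for all cells }R.\]
Thus $\mu=\int\gamma_*\Leb\,d\mathbb P(\gamma)$, and $\mu$ vanishes on purely unrectifiable Borel sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions on $m$ are closed and linear, and pointwise convergence of flows implies weak$^*$ convergence of the measures. This gives (1).

By (C1) and (C2), a ball $B(x,r)$ contains a cell through $x$ of size comparable to $r$, and $B(x,2r)$ is covered by the cells adjacent to one of its ancestors a bounded number of levels up. Doubling follows from \eqref{eq:compare}. The upper bound follows from (C2) and the estimate $\mu(R)\leq3^{-n}(1-w)^n$ for cells of level $n$.

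For (3), choose a random path of level $n$ cells as follows. Start in a cell $R$ meeting height $0$ with probability $m(R)$. On reaching a vertex $v$, continue into a cell $S$ above $v$ with probability $m(S)/m(v)$. By (F2), the path visits each cell $R$ with probability $m(R)$. By (C4) and (F1), we obtain a measure on $\Gamma$ with the required property for all cells of level at most $n$. The curves crossing a given cell form a closed and open subset of $\Gamma$, so any weak$^*$ limit point of these measures will do.
\end{proof}

\subsection{Modifying a Flow}

If $\mu\in\M_w$ and $R$ is a cell, define $\mu_R(A)=\mu(\Phi_R(A))/\mu(R)$. Then $\mu_R\in\M_w$.

The \emph{boundary values} of a flow are its values on the cells meeting height $0$ or height $1$. Suppose $\nu\in\M_w$ has the same boundary values as $\mu_R$. Then we can \emph{replace} the restriction of $\mu$ to $R$ by $\mu(R)(\Phi_R)_*\nu$, and the result is again in $\M_w$. Indeed, only values on cells contained in $R^\circ$ change. The conditions at vertices in $R^\circ$ are inherited from $\nu$, and those at other vertices are unaffected.

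The first lemma changes the boundary values of a balanced measure while keeping most of it under control.

\begin{lemma}\label{lem:graft}
Let $\mu,\beta\in\M_w$ and let $k\geq0$ be an integer. There is $\nu\in\M_w$ with the same boundary values as $\beta$ such that
\[\nu(A)\leq w^{-k}\mu(A)+(2/3)^k\qquad\text{for every Borel set }A.\]
\end{lemma}

\begin{proof}
Call a function $\rho$ on finite binary strings admissible if
\[\rho(\varnothing)=1,\qquad\rho(a0)+\rho(a1)=\rho(a),\qquad\rho(a0),\rho(a1)\geq w\rho(a).\]
The boundary values of a member of $\M_w$ are a pair of admissible functions. Conversely, every such pair occurs. To see this, use the prescribed values on cells meeting height $0$ or $1$, give every other cell half the value of its parent, and apply Remark \ref{rem:extend}.

We first construct $\nu_0\in\M_w$ which has the boundary values of $\beta$ and equals $\mu$ over the heights $[1/3,2/3]$. For a string $a$, consider the vertex $v_a=q(\{1/3\}\times K_{0a})$ and put $\rho(a)=m_\mu(v_a)$. This is the sum of the values on the two cells above $v_a$, so $\rho$ is admissible by \eqref{eq:compare}.

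Let $R$ be a lower child of $F$. On $R$, let $\nu_0$ be $\beta(R)$ times the image under $\Phi_R$ of a member of $\M_w$ whose boundary values are those of $\beta_R$ at height $0$ and $\rho$ at height $1$. The two cells below $v_a$ then have values $m_\beta(R)\rho(a)$, where $R$ runs over the two lower children. These add up to $\rho(a)$ and each is at least $w\rho(a)$. So all conditions hold at $v_a$. Treating the upper children symmetrically gives $\nu_0$.

We now use induction on $k$, taking $\nu=\beta$ when $k=0$. Suppose the lemma holds for $k$. For each of the four lower and upper children $R$ of $F$, apply it to the pair $\mu_R,(\nu_0)_R$ and replace $\nu_0$ in $R$ by the result. This does not change the boundary values. We have $\nu_0(R)\leq\mu(R)/w$, and the four children have total measure $2/3$. So the new measure $\nu$ satisfies
\begin{align*}
\nu(A)&\leq\mu(A\cap h^{-1}[\tfrac13,\tfrac23])+\sum_R\nu_0(R)\Big(w^{-k}\frac{\mu(A\cap R)}{\mu(R)}+(2/3)^k\Big)\\
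&\leq w^{-k-1}\mu(A)+(2/3)^{k+1}.\qedhere
\end{align*}
\end{proof}

The second lemma makes an arbitrary flow balanced. Given a flow $m$ and a number $w$, call a vertex $v$ \emph{bad} if some child $S_v$ of a cell at $v$ satisfies $m(S_v)<w\,m(v)$. Call a cell \emph{bad} if it is at a bad vertex.

\begin{lemma}\label{lem:repair}
For every flow $m$ and $0<w\leq1/2$, there is a $w$-balanced flow $\widetilde m$ which agrees with $m$ on every cell not contained in a bad cell.
\end{lemma}

\begin{proof}
Put $\widetilde m(F)=1$ and suppose $\widetilde m$ is defined up to level $n$. Divide the cells of level $n+1$ into blocks of two types.
\begin{itemize}
\item The cells meeting a vertex $v$ of level $n$ form a block. We set $\widetilde m=m$ on this block if $v$ is not bad and $\widetilde m=m$ on all cells at $v$.
\item The middle children of a cell $R$ of level $n$ form a block. We set $\widetilde m=m$ on this block if $R$ is not bad and $\widetilde m(R)=m(R)$.
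\end{itemize}
In all other blocks, each cell receives half the value of its parent.

Property (F1) holds, and each child receives at least $w$ times the value of its parent. Suppose we copied $m$ on the block of $v$, and let $S$ be at a vertex $v'\subset v$ of level $n+1$. Then (F2) holds at $v'$, and $m(S)\geq w\,m(v)\geq w\,m(v')$. Remark \ref{rem:extend} covers the remaining vertices. So $\widetilde m$ is a $w$-balanced flow.

We claim that if $S$ has level $n$ and $\widetilde m(S)\neq m(S)$, then there is a bad vertex $v$ of some level $k<n$ with
\begin{equation}\label{eq:spread}
S\subset\St(v),\qquad|h(x)-h(v)|\leq3^{-k}-3^{-n}\quad\text{for all }x\in S.
\end{equation}
This will prove the lemma. We use induction on $n$. Let $S$ have level $n+1$ and lie in a block on which $m$ was not copied. If the reason was a bad vertex of level $n$, then \eqref{eq:spread} holds with $k=n$, since all heights in $S$ are within $2\cdot3^{-n-1}$ of that vertex.

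Otherwise, some cell $R$ of level $n$ has $\widetilde m(R)\neq m(R)$, and $S$ is either a middle child of $R$ or meets an end $u$ of $R$. Take $v$ and $k$ as in \eqref{eq:spread} for $R$. The first case is immediate. In the second, $|h(u)-h(v)|<3^{-k}$, so either $h(u)=h(v)$ or $h(u)$ has order greater than $k$. Either way, all cells at $u$ lie in $\St(v)$, and so does $S$. Its heights are within $3^{-k}-3^{-n}+3^{-n-1}\leq3^{-k}-3^{-n-1}$ of $h(v)$, as required.
\end{proof}

\section{Rademacher's Theorem and its Converse}\label{sec:rad}

The main results follow from four propositions. The first two are proved later in this section, the third in Section \ref{sec:null}, and the fourth in Section \ref{sec:pi}.

\begin{proposition}\label{prop:diff}
Let $Y$ have the RNP and let $f\colon F\to Y$ be Lipschitz. Then $f$ is differentiable outside the union of a $\sigma$-porous set and a purely unrectifiable Borel set.
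\end{proposition}

\begin{proposition}\label{prop:nondiff}
For every negligible set $E\subset F$, there is a Lipschitz function $f\colon F\to\R$ which is differentiable at no point of $E$.
\end{proposition}

\begin{proposition}\label{prop:null}
An analytic subset of $F$ which is null for every balanced measure is negligible.
\end{proposition}

\begin{proposition}\label{prop:pi}
Every balanced measure is a PI measure. Every PI measure vanishes on purely unrectifiable Borel sets.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sets} and Corollary \ref{cor:structure}]
Proposition \ref{prop:diff} shows that (1) implies (2). A purely unrectifiable Borel set is null for every flow by Lemma \ref{lem:basic}, so it is negligible by Proposition \ref{prop:null}. Hence (2) implies that $E$ is negligible, and Proposition \ref{prop:nondiff} gives (1). Next, (2) implies (3) by Proposition \ref{prop:pi} and the fact that PI measures are doubling. Finally, for analytic $E$, (3) implies (1) by Propositions \ref{prop:pi}, \ref{prop:null} and \ref{prop:nondiff}.

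Condition (2) is stable under countable unions. This gives the first part of the corollary and, with Proposition \ref{prop:diff}, the second. The third follows from condition (3) and inner regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
A UDS is contained in a Borel set $E$ of the same Hausdorff dimension, and $E$ is again a UDS. By Propositions \ref{prop:nondiff} and \ref{prop:null}, $\mu(E)>0$ for some balanced measure $\mu$. Lemma \ref{lem:basic}(2) and the mass distribution principle give $\dim_HE\geq1+\alpha>1$.

Given $s\in(1,Q]$, choose $w\in(0,1/2]$ so that
\[H:=-w\log w-(1-w)\log(1-w)=(s-1)\log3.\]
By the strong law of large numbers and Egorov's theorem, there is a compact set $Z\subset K$ with $\nu_w(Z)>0$ on which $-\frac1n\log\nu_w(K_{z_1\ldots z_n})\to H$ uniformly. The compact set $E=q(I\times Z)$ has $\mu_w(E)>0$, so it is a UDS. It is covered by $3^ne^{n(H+o(1))}=3^{n(s+o(1))}$ cells of level $n$, so its upper Minkowski dimension is at most $s$. The measure $q_*(\Leb\times\nu_w|_Z)$ gives each cell of level $n$ mass at most $3^{-n(s-o(1))}$. By (C2), $\dim_HE\geq s$.
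\end{proof}

For the last theorem we use Rainwater's lemma \cite[Section 9.4]{Rud80}. Let $\M$ be a weak$^*$ compact convex set of Borel probability measures on a compact metric space. The lemma states that a finite measure which is singular to every member of $\M$ is concentrated on an $F_\sigma$ set which is null for every member of $\M$.

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Statements (1) and (2) are equivalent by Theorem \ref{thm:sets}, and (3) implies (2) by Proposition \ref{prop:pi}. Assume (1). Choose balanced measures $\mu_j$ so that the absolutely continuous part of $\sigma$ with respect to $\sum_j2^{-j}\mu_j$ has the largest possible mass. The maximum is attained, since countably many sequences can be merged into one. The singular part $\sigma_s$ is then singular to every balanced measure.

Apply Rainwater's lemma to each $\M_{1/n}$, $n\geq2$, and intersect the resulting sets. This shows that $\sigma_s$ is concentrated on a Borel set $A$ which is null for every balanced measure. By Propositions \ref{prop:null} and \ref{prop:nondiff}, some Lipschitz function is differentiable at no point of $A$. Hence $\sigma(A)=0$ and $\sigma_s=0$. The $\mu_j$ are PI measures by Proposition \ref{prop:pi}, so (3) holds.
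\end{proof}

\subsection{Points of Differentiability}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
We may assume $Y$ is separable. Fix a countable dense set $Y_0\subset Y$. For $b\in Y_0$ and $i,j\in\N$, let $A(b,i,j)$ be the set of points $x$ which lie on some $\gamma\in\Gamma$ satisfying
\[\|f(\gamma(t))-f(x)-(t-h(x))b\|\leq|t-h(x)|/i\qquad\text{whenever }|t-h(x)|<1/j.\]
This set is closed because $\Gamma$ is compact. The Borel set
\[U=F\setminus\bigcap_i\bigcup_{b,j}A(b,i,j)\]
does not contain $\gamma(t)$ if $f\circ\gamma$ is differentiable at $t$. By Lemma \ref{lem:pu}, $U$ is purely unrectifiable. Let $P$ be the $\sigma$-porous set of points at which some $A(b,i,j)$ is porous. We show that $f$ is differentiable at every $x\notin P\cup U$.

Fix $i$, put $\varepsilon=1/i$, and choose $b,j$ with $x\in A:=A(b,i,j)$. Let $g=f-hb$ and $L=\Lip(g)$. For a cell $R$ define
\[\delta(R)=\sup\{\|g(y)-g(y')\|/|R|:y,y'\text{ lie in opposite ends of }R\}.\]
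By (C1), $\delta(R)\leq L$.

Suppose $|R|<1/j$ and $R^\circ$ meets $A$. Then some $\gamma\in\Gamma$ crosses $R$, and $g\circ\gamma$ has oscillation at most $2\varepsilon|R|$ on $I_R$. Let $t_1<t_2$ trisect $I_R$. The point $\gamma(t_1)$ lies in the top end of both lower children of $R$, and $\gamma(t_2)$ lies in the bottom end of both upper children. Comparing any point of the bottom end of $R$ with any point of the top end by way of $\gamma(t_1)$ and $\gamma(t_2)$, we obtain
\begin{equation}\label{eq:contract}
\delta(R)\leq2\varepsilon+\tfrac23\max\{\delta(S):S\text{ is a child of }R\}.
\end{equation}

Fix $k\in\N$ and let $3^{-n-1}<d(x,y)\leq3^{-n}$. Since $A$ is not porous at $x$, Lemma \ref{lem:porous} shows the following for large $n$: every cell $R$ of level between $n+k$ and $n+2k$ with $\dist(x,R)\leq3^{1-n}$ has $R^\circ\cap A\neq\varnothing$. Iterating \eqref{eq:contract} gives $\delta(R)\leq6\varepsilon+(2/3)^kL$ for all cells of level $n+k$ meeting $\overline B(x,3^{-n})$.

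Join $x$ to $y$ by a geodesic made of at most three monotone arcs. Apart from at most six pieces of length at most $3^{-n-k}$, it consists of crossings of such cells. Hence
\[\|g(y)-g(x)\|\leq\big(6\varepsilon+(2/3)^kL+18L3^{-k}\big)d(x,y).\]
As $k$ was arbitrary, we have found for each $i$ a vector $b_i$ with
\[\limsup_{y\to x}\frac{\|f(y)-f(x)-(h(y)-h(x))b_i\|}{d(x,y)}\leq\frac6i.\]
Taking $y$ on a vertical line through $x$ shows that $(b_i)$ is Cauchy. Its limit is the derivative of $f$ at $x$.
\end{proof}

\subsection{Construction of Non-Differentiable Functions}

For a cell $R=q([s,t]\times K_a)$, let $z=a00\ldots$ and define
\[\Delta_Rf=\frac{f[s,z]-2f[\frac{s+t}2,z]+f[t,z]}{|R|}.\]
This is linear in $f$, vanishes on affine functions of $h$, and satisfies $|\Delta_Rf|\leq\Lip(f)$. It follows that $f$ is not differentiable at $x$ if $|\Delta_Rf|$ is bounded away from zero on a family of cells approaching $x$.

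Let $\tau_R(x)=\dist(h(x),\partial I_R)$ for $x\in R$, and $\tau_R=0$ elsewhere. Then $\Delta_R\tau_R=-1$. If $\G$ is non-overlapping, every sum $\sum_{R\in\G}\pm\tau_R$ is $1$-Lipschitz, and $\Delta_R\tau_S=0$ for distinct $R,S\in\G$. So for any $f$ and $\eta>0$ we can choose the signs so that
\begin{equation}\label{eq:signs}
\Big|\Delta_R\Big(f+\eta\sum_{S\in\G}\pm\tau_S\Big)\Big|\geq\eta\qquad\text{for all }R\in\G.
\end{equation}

To repeat this on nested families without losing the Lipschitz bound, we first flatten the function.

\begin{lemma}\label{lem:flatten}
Let $f\colon F\to\R$ be $L$-Lipschitz, and let $G$ be the union of a family of cells of width at most $\delta$. There is an $L$-Lipschitz function $g$ with $|g-f|\leq3L\delta$ which is $L/2$-Lipschitz on every vertical segment contained in $G$.
\end{lemma}

\begin{proof}
Let $\omega=1/2$ on $G$ and $\omega=1$ elsewhere. Let $c$ be a curve from $y$ to $x$, parameterized by arc length. The area formula for the $1$-Lipschitz function $h\circ c$ gives
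\[\int_c\omega\,ds\geq\int_I\ \sum_{s:\,h(c(s))=t}\omega(c(s))\,dt.\]
For $t$ strictly between $h(x)$ and $h(y)$, the sum is at least $1$ unless the height $t$ is attained exactly once, at a point of $G$. By Lemma \ref{lem:once}, these exceptional heights have measure at most $\delta$. Thus $\int_c\omega\,ds\geq|h(x)-h(y)|-\delta$.

Now cut $c$ at a lowest point and a highest point, and apply this estimate to the three pieces. By \eqref{eq:range}, their height differences add up to at least $d(x,y)$. So $\int_c\omega\,ds\geq d(x,y)-3\delta$. Define
\[g(x)=\inf\Big\{f(y)+L\int_c\omega\,ds:\ y\in F,\ c\text{ is a rectifiable curve from $y$ to $x$}\Big\}.\]
Then $f-3L\delta\leq g\leq f$. The Lipschitz bounds follow by appending a geodesic, or a vertical segment in $G$, to the curve $c$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U$ be thin, $R$ a cell, $0<\varepsilon<1$, and $f$ an $L$-Lipschitz function with $L\geq1$. There are an $(L+\varepsilon)$-Lipschitz function $g$ and a non-overlapping family $\G$ of cells in $R$ covering $U\cap R$ such that:
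\begin{enumerate}
\item $g=f$ outside $R^\circ$, and $|g-f|\leq2\varepsilon|R|$;
\item $|S|\leq\varepsilon|R|$ and $|\Delta_Sg|\geq1/2$ for all $S\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be a locally finite partition of unity on the interior of $I_R$, consisting of compactly supported Lipschitz functions. Choose $\delta_i>0$ with
\[\sum_i3L\delta_i(1+\Lip(\chi_i))\leq\varepsilon|R|.\]
Cover $U$ by a family of cells of width at most $\delta_i$. Let $G_i$ be its union, and let $g_i$ be the function given by Lemma \ref{lem:flatten}. Set $\bar g=f$ outside $R^\circ$ and
\[\bar g=f+\sum_i(\chi_i\circ h)(g_i-f)\qquad\text{on }R^\circ.\]
Then $\bar g$ is continuous and $|\bar g-f|\leq\varepsilon|R|$. On each vertical segment in $R^\circ$ it is locally Lipschitz, with derivative
\begin{equation}\label{eq:vertical}
\bar g'=\sum_i\chi_ig_i'+\sum_i\chi_i'(g_i-f)\qquad\text{almost everywhere}.
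\end{equation}
The second sum is at most $\varepsilon$ in absolute value, so $\bar g$ is $(L+\varepsilon)$-Lipschitz.

Let $\G$ consist of the maximal cells $S\subset R$ such that $|S|\leq\varepsilon|R|$, and $S\subset G_i$ whenever $\chi_i$ is not identically zero on $I_S$. By local finiteness, $\G$ covers $U\cap R$. By \eqref{eq:vertical}, $|\bar g'|\leq L/2+\varepsilon$ almost everywhere on vertical segments in these cells. Put $g=\bar g+\frac12\sum_{S\in\G}\pm\tau_S$, with signs as in \eqref{eq:signs}. Since $L/2+1/2\leq L$, the function $g$ is $(L+\varepsilon)$-Lipschitz on vertical lines, and hence on $F$. Properties (1) and (2) follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nondiff}]
Let $E\subset U\cup\bigcup_{j\geq1}P_j$, where $U$ is thin and each $P_j$ is porous. Put $\varepsilon_k=2^{-k-6}$, $f_0=0$, $L_0=1$ and $\G_0=\{F\}$. Suppose we have an $L_k$-Lipschitz function $f_k$ and a non-overlapping cover $\G_k$ of $U$. Apply Lemma \ref{lem:local} to $f_k$ in each $R\in\G_k$, with $\varepsilon=\varepsilon_k$. Let $f_{k+1}$ be the result of making all these modifications, and let $\G_{k+1}$ be the union of the resulting families.

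The modifications take place in disjoint open sets, and their sizes tend to zero. So $f_{k+1}$ is a uniform limit of functions which are $L_{k+1}$-Lipschitz on vertical lines, where $L_{k+1}=L_k+\varepsilon_k$. Hence it is $L_{k+1}$-Lipschitz. The sequence $f_k$ converges uniformly to a $2$-Lipschitz function $g_0$.

Let $k\geq1$ and $S\in\G_k$. On $S$ we have $|g_0-f_k|\leq2|S|\sum_{i\geq k}\varepsilon_i\leq|S|/16$. Therefore
\[|\Delta_Sg_0|\geq|\Delta_Sf_k|-1/4\geq1/4.\]
The family $\mathcal H_0=\bigcup_{k\geq1}\G_k$ approaches every point of $U$.

For $j\geq1$, let $\mathcal H_j$ be the family given by Lemma \ref{lem:porous}(2) for $P_j$. Using \eqref{eq:signs}, define
\[g_j=g_{j-1}+10^{-j}\sum_{S\in\mathcal H_j}\pm\tau_S\]
so that $|\Delta_Sg_j|\geq10^{-j}$ for $S\in\mathcal H_j$. The limit $f$ is Lipschitz, and $\Lip(f-g_j)\leq10^{-j}/9$ for every $j\geq0$. Thus $|\Delta_Sf|$ is bounded away from zero on each $\mathcal H_j$, $j\geq0$. Every point of $E$ is approached by one of these families, so $f$ is differentiable at no point of $E$.
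\end{proof}

\section{Null Sets of Balanced Measures}\label{sec:null}

This section is devoted to the proof of Proposition \ref{prop:null}.

\subsection{Capacity}

Fix $0<w\leq1/2$. For $E\subset F$ define
\[\cp_w(E)=\inf_{\G}\sup_{\mu\in\M_w}\mu\Big(\bigcup\G\Big),\]
where $\G$ ranges over the families of cells covering the ordinary points of $E$. We may restrict to non-overlapping families of cells of positive level. The set function $\cp_w$ is monotone and countably subadditive. For a cell $R$ put $\cp_w(E\mid R)=\cp_w(\Phi_R^{-1}(E))$.

\begin{lemma}\label{lem:density}
Let $E\subset F$ and $0<\theta<1$. Let $N$ be the set of ordinary points $x\in E$ with $\cp_w(E\mid R_n(x))\leq\theta$ for all $n\geq1$. Then $\cp_w(N)=0$.
\end{lemma}

\begin{proof}
Every cell $R$ of positive level satisfies $\cp_w(N\mid R)\leq\theta$, whether or not it meets $N$. Fix $\theta<\theta'<1$. Since $\mu_R\in\M_w$ whenever $\mu\in\M_w$, we can cover $N\cap R$ by cells in $R$ whose union has measure at most $\theta'\mu(R)$ for all $\mu\in\M_w$. Do this in each member of a non-overlapping cover of $N$ by cells of positive level. We obtain $\cp_w(N)\leq\theta'\cp_w(N)$, so $\cp_w(N)=0$.
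\end{proof}

\begin{lemma}\label{lem:choquet}
If $E$ is analytic and $\cp_w(E)>0$, then $\mu(E)>0$ for some $\mu\in\M_w$.
\end{lemma}

\begin{proof}
Write $E=\phi(\N^{\N})$ with $\phi$ continuous. For a finite sequence $s$ of integers, let $E_s$ be the image of the set of sequences beginning with $s$. Thus $E_s=\bigcup_iE_{si}$. For $j\geq0$, choose $k_j$ with $(2/3)^{k_j}\leq2^{-j-3}$ and put $\delta_j=2^{-j-3}w^{k_j}$.

We construct measures $\lambda_j\in\M_w$ and finite non-overlapping families $\mathcal F_j$, with unions $C_j$. Each $R\in\mathcal F_j$ will be labelled by a sequence $s$ of length $j$ such that
\begin{equation}\label{eq:label}
\cp_w(E_s\mid R)>1-\delta_j.
\end{equation}
Each member of $\mathcal F_{j+1}$ will be properly contained in a member of $\mathcal F_j$, whose label it extends. We will also have
\begin{equation}\label{eq:mass}
\lambda_{j+1}(C_{j+1})\geq(1-2^{-j-2})\lambda_j(C_j).
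\end{equation}

By Lemma \ref{lem:density}, some cell satisfies \eqref{eq:label} with $j=0$. Let $\mathcal F_0$ consist of this cell, and let $\lambda_0\in\M_w$ be arbitrary.

Now let $R\in\mathcal F_j$ have label $s$. Consider the maximal cells $S\subsetneq R$ for which $\cp_w(E_{si}\mid S)>1-\delta_{j+1}$ for some $i$, and label each with such a sequence $si$. Apply Lemma \ref{lem:density} to each set $\Phi_R^{-1}(E_{si})$. By subadditivity, these cells cover $E_s\cap R$ up to a set on which $\cp_w(\,\cdot\mid R)$ vanishes. By \eqref{eq:label}, there are $\mu\in\M_w$ and finitely many of these cells, with union $D$, such that $\mu(\Phi_R^{-1}(D))>1-\delta_j$.

Lemma \ref{lem:graft} gives $\nu\in\M_w$ with the boundary values of $(\lambda_j)_R$ and
\[\nu(F\setminus\Phi_R^{-1}(D))\leq w^{-k_j}\delta_j+(2/3)^{k_j}\leq2^{-j-2}.\]
Replace $\lambda_j$ in $R$ using $\nu$, and put the finitely many chosen cells in $\mathcal F_{j+1}$. Doing this for each $R\in\mathcal F_j$ defines $\lambda_{j+1}$ and gives \eqref{eq:mass}.

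The sets $C_j$ are compact and decreasing. By \eqref{eq:mass}, $\lambda_i(C_j)\geq\lambda_i(C_i)\geq\lambda_0(C_0)/2$ for $i\geq j$. Any weak$^*$ limit point $\mu\in\M_w$ of $(\lambda_i)$ therefore satisfies $\mu(\bigcap_jC_j)\geq\lambda_0(C_0)/2>0$.

An ordinary point $x\in\bigcap_jC_j$ lies in nested cells $S_j\in\mathcal F_j$, whose labels are the initial segments of some $\xi\in\N^{\N}$. By \eqref{eq:label}, $S_j$ meets $E_{\xi_1\ldots\xi_j}$. Since $\diam S_j\to0$ and $\phi$ is continuous, $x=\phi(\xi)\in E$. Hence $\mu(E)>0$.
\end{proof}

\subsection{Weights}

A \emph{weight} is a function $\lambda$ from the cells to $[0,\infty)$. For an ordinary point $x$ and a cell $R$, put
\[\Sigma\lambda(x)=\sum_{n\geq0}\lambda(R_n(x)),\qquad\lambda^*(R)=\sum_{S\in\mathcal N(R)}\lambda(S).\]
For $\gamma\in\Gamma$ define
\[\ell_\gamma(\lambda)=\sum_{R\text{ crossed by }\gamma}\lambda(R)|R|=\int_I\Sigma\lambda(\gamma(t))\,dt.\]
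Let $\mathcal V(R)$ be the finite family of cells whose parent is adjacent to a cell containing $R$. It includes the children of $R$.

\begin{lemma}\label{lem:duality}
Let $\G$ be a non-overlapping family with $\mu(\bigcup\G)\leq\varepsilon$ for all $\mu\in\M_w$. There is a weight $\lambda$ such that
\[\sum_{S\in\mathcal V(R)}\lambda(S)\geq1\quad\text{for all }R\in\G,\qquad\ell_\gamma(\lambda)\leq\varepsilon+w\quad\text{for all }\gamma\in\Gamma.\]
\end{lemma}

\begin{proof}
Truncating at $1$, we may restrict to weights with values in $[0,1]$. These form a compact set in the product topology, and all the conditions above are closed. So we may assume $\G$ is finite.

Minimizing $\max_\gamma\ell_\gamma(\lambda)$ subject to the first condition is then a finite linear program, since only finitely many cells matter and $\gamma$ enters only through which of them it crosses. By duality, its value is the maximum of $\sum_{R\in\G}s_R$ over numbers $s_R\geq0$ and convex combinations $\mu$ of measures $\gamma_*\Leb$ satisfying
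\begin{equation}\label{eq:dual}
\sum_{R\in\G:\ S\in\mathcal V(R)}s_R\leq\mu(S)\qquad\text{for every cell }S.
\end{equation}
We must show that \eqref{eq:dual} implies $\sum_Rs_R\leq\varepsilon+w$.

Apply Lemma \ref{lem:repair} to the flow $\mu$ to obtain $\widetilde\mu\in\M_w$. Taking $S$ to be a child of $R$ in \eqref{eq:dual} gives $s_R\leq\mu(R)$. If $R$ is not contained in a bad cell, then $\mu(R)=\widetilde\mu(R)$. So these cells contribute at most $\widetilde\mu(\bigcup\G)\leq\varepsilon$.

Let $V$ be the set of bad vertices which are an end of a maximal bad cell. Each remaining $R\in\G$ is contained in a cell at some $v\in V$, and then $S_v\in\mathcal V(R)$. By \eqref{eq:dual} and the definition of a bad vertex, these cells contribute at most
\[\sum_{v\in V}\mu(S_v)\leq\frac w3\sum_{v\in V}\mu(\St(v)).\]

It remains to show that the last sum is at most $3$. Let $S$ be at $v\in V$. Then $S$ is bad, so it lies in a maximal bad cell $T$. The height of $v$ is an endpoint of $I_T$. Otherwise every cell at $v$ would be properly contained in $T$, contrary to the definition of $V$. For each endpoint of $I_T$ and each $i\geq0$, the cells $i$ levels below $T$ which reach that height have total measure $3^{-i}\mu(T)$. Summing over the maximal bad cells, which are non-overlapping, gives
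\[\sum_{v\in V}\mu(\St(v))\leq\sum_T2\sum_{i\geq0}3^{-i}\mu(T)\leq3.\qedhere\]
\end{proof}

\subsection{From Weights to Holes}

The next lemma is the geometric core of the paper. Its proof depends on the fact that a hole beside a vertex is close to all the branches through that vertex.

\begin{lemma}\label{lem:holes}
For every weight $\lambda$, the set of ordinary points $x$ with $\Sigma\lambda(x)<\infty$ and $\Sigma\lambda^*(x)=\infty$ is negligible.
\end{lemma}

\begin{proof}
We will twice use the following consequence of Lemma \ref{lem:porous}(1). For any family $\mathcal O$ of cells, the ordinary points $x\notin\bigcup\mathcal O$ for which $R_n(x)$ is adjacent to a member of $\mathcal O$ for infinitely many $n$ form a porous set.

\emph{Step 1: Reduction to bounded sums.} Fix $M\in\N$, and let $\mathcal O$ be the family of cells $R$ with $\sum_{R'\supset R}\lambda(R')>M$. Let $\lambda_M$ equal $0$ on $\mathcal O$ and $\lambda$ elsewhere. Then $\Sigma\lambda_M\leq M$ at all ordinary points.

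Suppose $\Sigma\lambda(x)\leq M$ and $\Sigma\lambda^*(x)=\infty$. Then $x\notin\bigcup\mathcal O$. Either $x$ belongs to the porous set associated with $\mathcal O$, or $\Sigma(\lambda_M)^*(x)=\infty$. After dividing by $M$, it therefore suffices to prove that
\[Z=\{x\text{ ordinary}:\Sigma\lambda^*(x)=\infty\}\]
is negligible under the assumption $\Sigma\lambda\leq1$.

\emph{Step 2: The holes have small width.} For a cell $R$ and an endpoint $t$ of $I_R$, let $\mathcal A(R,t)$ be the family of cells $R'\supset R$ for which $t$ is also an endpoint of $I_{R'}$. Put
\[s(R,t)=\sum_{R'\in\mathcal A(R,t)}\lambda(R')|R'|.\]
Fix $\varepsilon>0$. Call $R$ a \emph{hole} if $|R|\leq\varepsilon s(R,t)$ for one of the endpoints $t$.

Let $\gamma\in\Gamma$. For each triadic rational $t$ and each side of $t$, consider the cells crossed by $\gamma$ whose height interval ends at $t$ and lies on that side. They form a decreasing sequence, which we call a \emph{chain} with endpoint $t$. Each cell crossed by $\gamma$ belongs to exactly two chains.

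In a chain with endpoint $t$, the cells satisfying $|R|\leq\varepsilon s(R,t)$ are nested. The largest of them has size at most $\varepsilon$ times the sum of $\lambda(R')|R'|$ over the chain. Summing over the chains, $\gamma$ spends time at most $2\varepsilon\ell_\gamma(\lambda)\leq2\varepsilon$ in holes. So the family of holes has width at most $2\varepsilon$.

\emph{Step 3: Most of $Z$ is next to a hole.} Call a cell \emph{shaded} if it is contained in a cell adjacent to a hole. We claim that, for every $\gamma\in\Gamma$,
\begin{equation}\label{eq:unshaded}
\sum_{\substack{R\text{ crossed by }\gamma\\R\text{ not shaded}}}\lambda^*(R)|R|\leq\frac{12}{\varepsilon}.
\end{equation}

If $v$ is the end of $R$ at height $t$, let $b(R,t)$ be the sum of $\lambda$ over the cells at $v$. Then $\lambda^*(R)$ is at most the sum of $b(R,t)$ over the two endpoints $t$. For $R'\in\mathcal A(R,t)$, the cells at the end of $R'$ of height $t$ are exactly the ancestors, at the level of $R'$, of the cells at $v$. This correspondence is bijective. If $R$ is not shaded then no cell at $v$ is a hole, so
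\begin{equation}\label{eq:chain}
\sum_{R'\in\mathcal A(R,t)}b(R',t)|R'|=\sum_{S\text{ at }v}s(S,t)\leq\frac{4|R|}{\varepsilon}.
\end{equation}

Consider a chain with endpoint $t$. Its unshaded cells form an initial segment, and we estimate the sum of $b(R,t)|R|$ over this segment. If the segment is empty, the sum is zero. If it is infinite, the sum is again zero by \eqref{eq:chain}. Otherwise, let $R^+$ be the first shaded cell in the chain. Applying \eqref{eq:chain} to its parent bounds the sum by $12|R^+|/\varepsilon$.

The cell $R^+$ is a maximal shaded cell. It also determines the chain, since $t$ is the only endpoint it shares with its parent. The maximal shaded cells crossed by $\gamma$ have total size at most $1$. Summing over all chains proves \eqref{eq:unshaded}.

For $M>0$, consider the unshaded cells $R$ with $\sum_{R'\supset R}\lambda^*(R')>M$. All their ancestors are unshaded. So by \eqref{eq:unshaded} and Chebyshev's inequality, they form a family of width at most $12/(\varepsilon M)$. They cover all points of $Z$ which lie in no shaded cell. Since $M$ is arbitrary, these points form a thin set.

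\emph{Step 4: Conclusion.} Let $\mathcal H_j$ be the family of holes for $\varepsilon=2^{-j}$. It has width at most $2^{1-j}$, so each of its cells has size at most $2^{1-j}$. By Step 3, every $x\in Z$ outside a thin set has the following property: for each $j$, some $R_n(x)$ is adjacent to a member of $\mathcal H_j$.

The ordinary points which lie in $\bigcup\mathcal H_j$ for infinitely many $j$ form a thin set, because the widths are summable. Any other point with the stated property belongs, for some $k$, to the porous set associated with $\mathcal O=\bigcup_{j\geq k}\mathcal H_j$. Hence $Z$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $E$ be analytic and null for every balanced measure. By Lemma \ref{lem:choquet}, $\cp_w(E)=0$ for all $w$. For $j\geq1$, apply Lemma \ref{lem:duality} with $\varepsilon=w=2^{-j-1}$ to a suitable cover $\G_j$ of the ordinary points of $E$. This gives weights $\lambda_j$ whose sum $\lambda$ satisfies $\ell_\gamma(\lambda)\leq1$ for all $\gamma\in\Gamma$. In particular $\lambda$ is finite on each cell. The cells $R$ with $\sum_{R'\supset R}\lambda(R')>M$ form a family of width at most $1/M$. So the set $\{\Sigma\lambda=\infty\}$ is thin.

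Define $\lambda^{(0)}=\lambda$ and $\lambda^{(i+1)}=(\lambda^{(i)})^*$. Let $x\in E$ be ordinary, and suppose $x\in R\in\G_j$. By (C3), each member of $\mathcal V(R)$ of level $n$ is within five adjacency steps of $R_n(x)$. Thus every $\lambda_j$ contributes at least $1$ to $\Sigma\lambda^{(5)}(x)$, and $\Sigma\lambda^{(5)}(x)=\infty$. It follows that the ordinary points of $E$ lie in
\[\{\Sigma\lambda=\infty\}\cup\bigcup_{i=0}^4\{\Sigma\lambda^{(i)}<\infty,\ \Sigma\lambda^{(i+1)}=\infty\}.\]
This set is negligible by Lemma \ref{lem:holes}, and so are the non-ordinary points.
\end{proof}

\section{Poincar\'e Inequality}\label{sec:pi}

A Borel function $g\geq0$ is an upper gradient of $f$ if $|f(x)-f(y)|\leq\int_cg\,ds$ for every rectifiable curve $c$ from $x$ to $y$. A doubling measure $\mu$ supports a \emph{$(1,p)$-Poincar\'e inequality} if there are $C,\Lambda\geq1$ such that
\begin{equation}\label{eq:pi}
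\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\leq Cr\Big(\frac1{\mu(\Lambda B)}\int_{\Lambda B}g^p\,d\mu\Big)^{1/p}
\end{equation}
for every ball $B$ of radius $r$, every Lipschitz $f$, and every upper gradient $g$ of $f$. Here $f_B$ is the mean of $f$ on $B$. See \cite{HKST15} for background and equivalent formulations. Like the proof for $\mu_w$ in \cite{EPS24}, our argument compares adjacent cells along monotone curves. In our setting the two cells induce only comparable distributions on their common end, and we compensate by taking $p$ large.

\begin{proof}[Proof of Proposition \ref{prop:pi}]
First let $\mu$ be a PI measure, and let $U$ be a purely unrectifiable Borel set. By Lemma \ref{lem:pu}, the indicator function of $F\setminus U$ is an upper gradient of $h$. Use this pair in \eqref{eq:pi}. If $\mu(U)>0$, take balls centered at a density point of $U$. The right side is then $o(r)$ as $r\to0$. However, each small ball contains two balls of radius $r/8$ on which the values of $h$ differ by at least $r/4$. By doubling, the left side is at least a fixed multiple of $r$. This contradiction shows $\mu(U)=0$.

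Now let $\mu\in\M_w$, which is doubling by Lemma \ref{lem:basic}. Choose $p\geq1$ so that $\kappa=w^{-2/p}$ satisfies $\kappa^2\leq2$. Write
\[\|u\|_R=\Big(\frac1{\mu(R)}\int_R|u|^p\,d\mu\Big)^{1/p}.\]
Let $f$ be Lipschitz with upper gradient $g$. The constants $C$ below depend only on $w$ and $p$.

\emph{Step 1: Adjacent cells.} Let $R\neq S$ have a common end $v$ at height $t$, and let $\mathbb P$ be as in Lemma \ref{lem:basic}(3). Let $\rho_R$ be the distribution of $\gamma(t)$ given that $\gamma$ crosses $R$. The points of $v$ are parameterized by their digits beyond the level of $R$. The set where these begin with a string $a$ has $\rho_R$ measure $m(R_a)/m(R)$. Here $R_a$ is the descendant of $R$ which reaches height $t$ and has additional digits $a$. Define $\rho_S$ and $S_a$ similarly. Since $R_a$ and $S_a$ are adjacent, \eqref{eq:compare} gives $\rho_R\leq w^{-2}\rho_S$.

If $\gamma$ crosses $R$ and $s\in I_R$, then
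\[|f(\gamma(s))-f(\gamma(t))|\leq|R|\Big(\frac1{|R|}\int_{I_R}g(\gamma(u))^p\,du\Big)^{1/p}.\]
Take $L^p$ averages over $s$ and $\gamma$. By Minkowski's inequality, for any $c\in\R$ the norms $\|f-c\|_R$ and $\|f-c\|_{L^p(\rho_R)}$ differ by at most $|R|\|g\|_R$. The same holds for $S$. Hence
\begin{equation}\label{eq:adjacent}
\|f-c\|_R\leq\kappa\|f-c\|_S+2|R|\big(\|g\|_R+\|g\|_S\big).
\end{equation}

\emph{Step 2: A single cell.} For an ordinary point $x$, put $D_k=\|f-f(x)\|_{R_k(x)}$. This is at most the maximum of $\|f-f(x)\|_S$ over the children $S$ of $R_k(x)$. Each child is within two steps of $R_{k+1}(x)$ by (C3), and satisfies $\|g\|_S\leq C\|g\|_{R_k(x)}$ by \eqref{eq:compare}. Two applications of \eqref{eq:adjacent} give
\[D_k\leq2D_{k+1}+C3^{-k}\|g\|_{R_k(x)}.\]
Since $D_k\leq2\Lip(f)3^{-k}$, we have $2^kD_k\to0$. Therefore
\[D_n\leq C\sum_{k\geq n}2^{k-n}3^{-k}\|g\|_{R_k(x)}.\]
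Let $R$ have level $n$. By H\"older's inequality, the mean of $\|g\|_{R_k(x)}$ over $x\in R$ is at most $\|g\|_R$ for each $k\geq n$. Averaging the previous estimate, we find a value $c=f(x)$ with
\begin{equation}\label{eq:cell}
\|f-c\|_R\leq C|R|\|g\|_R.
\end{equation}

\emph{Step 3: Balls.} Let $B=B(y,r)$. If $r\leq1$, choose a cell $R\ni y$ with $|R|/3<r\leq|R|$. If $r>1$, take $R=F$. By (C2), $B\subset\bigcup\mathcal N(R)\subset13B$. The measures of $B$, of $13B$, and of the cells in $\mathcal N(R)$ are all comparable. With $c$ as in \eqref{eq:cell}, inequality \eqref{eq:adjacent} gives
\begin{align*}
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu&\leq\frac2{\mu(B)}\int_B|f-c|\,d\mu\leq C\sum_{S\in\mathcal N(R)}\|f-c\|_S\\
&\leq Cr\sum_{S\in\mathcal N(R)}\|g\|_S\leq Cr\Big(\frac1{\mu(13B)}\int_{13B}g^p\,d\mu\Big)^{1/p}.
\end{align*}
This is \eqref{eq:pi} with $\Lambda=13$.
\end{proof}

\end{document}
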